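# Breaking the $2^n$ Barrier for Minimal Directed Feedback Vertex Sets via a Peeling Procedure and Amortization on Connectivity Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a digraph on $n$ vertices has at most $2\cdot 1.99998^n$ minimal feedback vertex sets, and that they can be listed deterministically in $O(1.99998^n)$ time and polynomial space. Bounds of the form $c^n$ with $c<2$ were known for undirected graphs and for tournaments, but, to our knowledge, not for general digraphs. Our algorithm rebuilds the acyclic complement of a feedback vertex set in topological order. This order divides the complement into paths, which we call chains. A plain branching rule suffices when there are many chains. When there are few, we use a second rule, analyzed with a measure that gives weight to chains as well as to vertices.

**Key words.** Directed Feedback Vertex Set, Enumeration, Exact Exponential Algorithm, Connectivity, Measure and Conquer

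## 1 Introduction

A *feedback vertex set* (FVS) of a digraph is a set of vertices that meets every directed cycle. It is *minimal* if no proper subset is an FVS. How many minimal FVSs can there be on $n$ vertices? They form an antichain, so Sperner's theorem gives the upper bound $\binom{n}{\lfloor n/2\rfloor}=2^{n-o(n)}$. The basic question is whether the base 2 can be lowered.

For undirected graphs, Fomin, Gaspers, Pyatkin and Razgon [2] proved the bound $1.8638^n$, and Gaspers and Lee [3] lowered the base to $1.8527$. For tournaments, Moon [7] obtained the base $1.7170$. Gaspers and Mnich [4] reduced it to $1.6740$ and constructed tournaments with $21^{n/7}>1.5448^n$ minimal FVSs. Mnich and Teutrine [6] later reached $1.5949$. For general digraphs, Gaspers and Mnich noted that no nontrivial upper bound was known, and we are not aware of a later one. Razgon [9] finds one *minimum* FVS of a digraph in $O^*(1.9977^n)$ time, but this does not bound the number of minimal ones. Schwikowski and Speckenmeyer [10] list the minimal FVSs with polynomial delay, so the total time of their algorithm depends on that number.

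In this paper we answer the question. Every digraph has at most $2\cdot1.99998^n$ minimal FVSs, and they can be listed in $O(1.99998^n)$ time and polynomial space.

The design resembles that of the algorithm of Xiao and Nagamochi [11] for TSP in degree-3 graphs. They propagate a decision along a circuit of edges, and they overcome the bottleneck of a vertex-weight analysis by also giving weights to connected components. Here the propagation runs along chains in the solution, and the chains are the components that carry weight. We use two older ideas. The order of propagation is Kahn's topological sorting [5]. Saving on randomly chosen variables whose values turn out to be forced goes back to Paturi, Pudlák and Zane [8]. The proofs below are self-contained.

## 2 Preliminaries

Let $G$ be a digraph on $V=\{1,\dots,n\}$, where cycles of length two are allowed. A vertex with a loop belongs to every FVS and can be deleted, so we assume that $G$ has no loops. We also assume $n\ge2$. For $X\subseteq V$, let $N^-(X)$ be the set of vertices with an arc into a vertex of $X$. A *source* is a vertex without in-neighbors. Logarithms are to base 2.

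### 2.1 Solutions and their order

A *solution* is an inclusion-wise maximal set $A\subseteq V$ such that $G[A]$ is acyclic. The minimal FVSs are exactly the complements $S=V\setminus A$ of solutions.

Fix a solution $A$ and let $m=|A|\ge1$. We order its vertices as $a_1,\dots,a_m$, where
$$A_i=A\setminus\{a_1,\dots,a_i\}$$
and $a_{i+1}$ is the smallest source of $G[A_i]$. Every arc of $G[A]$ goes forward in this order.

For any $y\in V$, let $x_1(y),x_2(y),\dots$ be the in-neighbors of $y$ in $A$, listed from the latest to the earliest. Thus, if $y$ has exactly $j$ in-neighbors in $A_i$, they are $x_1(y),\dots,x_j(y)$.

### 2.2 Children, leaves and chains

If $y\in A$ has an in-neighbor in $A$, we call $y$ a *child* of $x_1(y)$. Let $C_i$ be the set of children of $a_i$, and let $C_0$ be the set of sources of $G[A]$. The sets $C_0,\dots,C_m$ partition $A$, and some of them may be empty. A vertex of $A$ without children is a *leaf*.

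Join every vertex of $A$ that is not a leaf to its smallest child. The connected components of the resulting graph on $A$ are directed paths, which we call *chains*. Each chain contains exactly one leaf, namely its last vertex. We write $\ell=\ell(A)$ for the number of chains.

**Lemma 1.** *Exactly $\ell$ of the sets $C_0,\dots,C_m$ are empty, and $\sum_{i:\,C_i\ne\emptyset}(|C_i|-1)=\ell-1$.*

*Proof.* The set $C_0$ is nonempty, and for $i\ge1$ the set $C_i$ is empty exactly when $a_i$ is a leaf. Hence $m+1-\ell$ of the sets are nonempty. Their sizes add up to $m$. ∎

### 2.3 Search trees and measures

In our search trees every branch carries a nonnegative *charge*. A branching with charges $b_1,\dots,b_k$ is *valid* if $\sum_i2^{-b_i}\le1$. The *measure* $\mu$ of a node is the total charge on the path from the root to it. If all branchings of a finite tree are valid, induction on the height gives Kraft's inequality
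$$\sum_{t\in X}2^{-\mu(t)}\le1 \tag{1}$$
for every set $X$ of nodes none of which is an ancestor of another.

Our trees will depend on a random set $P\subseteq V$.

**Lemma 2.** *Suppose that for every $P$ we have a finite tree with valid branchings, in which every solution $A$ has its own terminal node, of measure $\mu(A,P)$. Then, for every real $M$, at most $2^M$ solutions satisfy $\mathbb E\,\mu(A,P)\le M$.*

*Proof.* By convexity and (1),
$$\sum_A2^{-\mathbb E\,\mu(A,P)}\le\mathbb E\sum_A2^{-\mu(A,P)}\le1.$$
Every solution in question contributes at least $2^{-M}$ to the left side. ∎

## 3 The peeling procedure

The procedure rebuilds a solution by finding $C_0,C_1,\dots$ in turn. We first show what can be deduced from the sets already found. For a solution $A$, put
$$F_i=\bigcup_{j<i}C_j,\qquad W_i=F_i\setminus\{a_1,\dots,a_i\},\qquad U_i=V\setminus\bigl(F_i\cup N^-(F_i)\bigr). \tag{2}$$
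The vertices of $F_i$ are *forced*, and those of $U_i$ are *undecided*.

**Lemma 3.** *For $0\le i\le m$ the following hold.*

(i) *The vertices $a_1,\dots,a_i$ lie in $F_i$, and the sources of $G[A_i]$ are the vertices of $F_{i+1}\setminus\{a_1,\dots,a_i\}$.*

(ii) *$A\cap U_i=A\setminus F_i$, and hence $A_i=W_i\cup(A\cap U_i)$.*

(iii) *A vertex $y\in U_i$ belongs to $C_i$ if and only if it has no in-neighbor in $A_i$.*

*Proof.* By definition, a vertex of $A$ lies in $F_{j+1}$ exactly when all its in-neighbors in $A$ are among $a_1,\dots,a_j$. This gives (i). It also shows that $A\cap N^-(F_i)\subseteq\{a_1,\dots,a_i\}\subseteq F_i$, which gives (ii).

For (iii), first let $y\in A$. Since $y\notin F_i$, it lies in $C_i$ exactly when it lies in $F_{i+1}$, that is, when it has no in-neighbor in $A_i$.

Now let $y\notin A$. Then $y\notin C_i$, and we must find an in-neighbor of $y$ in $A_i$. By the maximality of $A$, there is a cycle $y\to v_1\to\dots\to v_k\to y$ with $v_1,\dots,v_k\in A$. Since $y\notin N^-(F_i)$, we have $v_1\notin F_i$, so $v_1\in A_i$ by (i). The arcs of $G[A]$ go forward, and therefore $v_k\in A_i$. ∎

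Part (iii) is the only place where maximality is used. It lets us recognize a new source without asking whether that vertex itself belongs to $A$.

### 3.1 Description of the procedure

The procedure receives a set $P\subseteq V$ of *hidden* vertices.

**Step 1.** Branch on every vertex outside $P$, taking it or rejecting it, with charge 1 in each branch. Let $B$ be the set of vertices taken.

**Step 2.** Execute rounds $i=0,1,2,\dots$ as follows.

- Compute $F_i,W_i,U_i$ by (2) from the earlier rounds.
- Call a vertex $y\in U_i\cap(B\cup P)$ a *candidate* if it has no in-neighbor in $W_i\cup(B\cap U_i)$ and, when $i\ge1$, there is an arc from $a_i$ to $y$. A candidate is *doubtful* if it has an in-neighbor in $P\cap U_i$, and *sure* otherwise.
- Use a branching rule to choose a set $C_i$ of candidates that contains all sure candidates.
- If $F_{i+1}=\{a_1,\dots,a_i\}$, output this set and stop. Otherwise let $a_{i+1}$ be the smallest vertex of $F_{i+1}\setminus\{a_1,\dots,a_i\}$.

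There are at most $n+1$ rounds. We will give two branching rules.

The *run of a solution $A$* is the execution in which $B=A\setminus P$ and each $C_i$ is the set defined in Section 2.2. These choices are permitted. Indeed, by Lemma 3, every vertex of $C_i$ is a candidate, and a sure candidate has no in-neighbor in $A_i$ and so lies in $C_i$. By Lemma 3(i), the run produces the correct sequence $a_1,\dots,a_m$ and outputs $A$ after round $m$. In particular, different solutions reach different terminal nodes.

### 3.2 Events caused by hiding

Fix a solution $A$. Its order, leaves and chains, and the sets in (2), do not depend on $P$. Let $P$ contain each vertex independently with probability $p$, where $0<p<1$.

For $y\in V$ and every $j\ge1$ such that $x_j(y)$ exists, define the event
$$E(y,j):\qquad y\in A\cup P\quad\text{and}\quad x_1(y),\dots,x_j(y)\in P.$$
Then
$$\Pr[E(y,j)]=\begin{cases}p^j&\text{if }y\in A,\\ p^{j+1}&\text{if }y\in S.\end{cases}\tag{3}$$

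**Lemma 4.** *If $y$ is a candidate in round $i$ of the run of $A$ and $x_j(y)\in A_i$, then $E(y,j)$ occurs.*

*Proof.* A candidate lies in $B\cup P\subseteq A\cup P$. By Lemma 3(ii) and the definition of a candidate, all in-neighbors of $y$ in $A_i$ lie in $(A\cap U_i)\setminus B\subseteq P$. These include $x_1(y),\dots,x_j(y)$. ∎

## 4 A simple branching rule

The first rule resolves each doubt by examining the hidden vertices that cause it.

**Rule I.** In round $i$, consider every vertex of $P\cap U_i$ that is an in-neighbor of a candidate and has not been branched on before. Branch on it, taking it or rejecting it, with charge 1 in each branch. Then let $C_i$ be the set of candidates none of whose in-neighbors in $P\cap U_i$ has been taken.

All these branchings are valid. In the run of $A$, a vertex is taken exactly when it belongs to $A$, and the rule then returns the correct set $C_i$ by Lemma 3(ii) and (iii). Let $\mu_{\rm I}(A,P)$ be the measure of the terminal node of this run. It equals the number of vertices branched on in Steps 1 and 2.

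**Lemma 5.** *For every solution $A$,*
$$\mathbb E\,\mu_{\rm I}(A,P)\le n-p\,\ell(A)+\frac{p^2}{1-p}\,n.$$

*Proof.* The expected number of hidden leaves is $p\ell$. Every hidden leaf that is never branched on lowers the measure by one from $n$.

Suppose that a hidden leaf $x$ is branched on in round $i$. Then $x\in A\cap U_i\subseteq A_i$, and $x=x_j(y)$ for some candidate $y$ and some $j$. By Lemma 4, $E(y,j)$ occurs. If $y\in A$, then $j\ge2$, since otherwise $y$ would be a child of $x$.

The pair $(y,j)$ determines $x$. By (3), the expected number of hidden leaves that are branched on is therefore at most
$$|A|\sum_{j\ge2}p^j+|S|\sum_{j\ge1}p^{j+1}=\frac{p^2}{1-p}\,n.\qquad ∎$$

For small $p$, Lemma 5 saves a constant fraction of $n$ whenever $\ell$ is a constant fraction of $n$. The bottleneck is a solution with few chains. For example, if $G[A]$ has a Hamiltonian path, then $\ell=1$ and the lemma saves nothing.

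## 5 Amortization on connectivity structures

When there are few chains, Lemma 1 says that almost every round has $|C_i|=1$. Such a round only has to select the next vertex of the current chain, which costs less than examining hidden vertices one by one. The other rounds end a chain or start new ones, and we charge them to those chains.

We give weight $\log\frac32$ to each appearance of a vertex as a doubtful candidate. We give weight $\log90$ to each chain, of which $\log15$ is due at its start and $\log6$ at its end. Accordingly, define
$$c(0)=\log6,\qquad c(q)=(q-1)\log15\quad(q\ge1).$$

**Rule II.** Let $Z_i$ be the set of doubtful candidates in round $i$. Create one branch for each $T\subseteq Z_i$. In this branch $C_i$ consists of $T$ and all sure candidates, and the charge is
$$|Z_i|\log\tfrac32+c(|C_i|).$$

Rule II never branches on an individual hidden vertex.

**Lemma 6.** *Every branching of Rule II is valid.*

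*Proof.* Let $z=|Z_i|$ and let $s$ be the number of sure candidates. We evaluate the sum of $2^{-b}$ over the charges $b$ of all branches.

*Case 1: $s\ge1$.* The sum is $(2/3)^z\,15^{-(s-1)}(16/15)^z\le1$.

*Case 2: $s=0$.* The sum is $(2/3)^zg(z)$, where
$$g(z)=\frac16+15\left(\Bigl(\frac{16}{15}\Bigr)^z-1\right).$$
For $z=0,1,2,3$ the sum equals
$$\frac16,\qquad\frac79,\qquad\frac{134}{135},\qquad\frac{6068}{6075},$$
respectively. For $z\ge3$ we have $g(z)>3$, and so
$$g(z+1)=\frac{16}{15}\,g(z)+\frac{89}{90}<\frac32\,g(z).$$
Hence the sum decreases from $z=3$ onward. ∎

Next we bound the total weight of the doubtful candidates.

**Lemma 7.** *In the run of a solution $A$,*
$$\mathbb E\sum_{i=0}^m|Z_i|\le\frac{p}{1-p}\,n+\ell(A).$$

*Proof.* We count two kinds of appearance separately.

*Case 1: $y\in Z_i\setminus C_i$.* By Lemma 3(iii), the number $j$ of in-neighbors of $y$ in $A_i$ is positive. By Lemma 4, $E(y,j)$ occurs.

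If $y$ is a candidate in a round $i\ge1$, then $a_i$ is an in-neighbor of $y$. So $y$ has fewer in-neighbors in $A_i$ than in $A_{i-1}$. Thus different appearances of $y$ give different values of $j$. By (3), the expected number of appearances of this kind is at most
$$\frac{p}{1-p}|A|+\frac{p^2}{1-p}|S|.$$

*Case 2: $y\in Z_i\cap C_i$.* Since $y$ is doubtful, it has an in-neighbor $v\in P\cap U_i$. We have $v\in S$, because $A\cap U_i\subseteq A_i$ and $y$ has no in-neighbor in $A_i$. Moreover $v\in N^-(F_{i+1})$, so $v$ is not undecided in any later round.

Hence at most $|P\cap S|$ rounds have $Z_i\cap C_i\ne\emptyset$. By Lemma 1, these rounds contain at most $|P\cap S|+\ell-1$ appearances of this kind. The expected number is at most $p|S|+\ell$.

The lemma follows by adding the two bounds, since $\frac{p^2}{1-p}+p=\frac p{1-p}$. ∎

Let $\mu_{\rm II}(A,P)$ be the measure of the terminal node of the run of $A$ under Rule II.

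**Lemma 8.** *If $p=1/4$, then every solution $A$ satisfies*
$$\mathbb E\,\mu_{\rm II}(A,P)\le0.945\,n+7.08\,\ell(A).$$

*Proof.* Step 1 contributes $n-|P|$. By Lemma 1,
$$\sum_ic(|C_i|)=\ell\log6+(\ell-1)\log15\le\ell\log90.$$
With Lemma 7 we obtain
$$\mathbb E\,\mu_{\rm II}\le\frac{3n}4+\Bigl(\frac n3+\ell\Bigr)\log\frac32+\ell\log90=\Bigl(\frac34+\frac13\log\frac32\Bigr)n+\ell\log135.$$
Finally, $\log\frac32<0.585$ and $\log135<7.08$. ∎

## 6 The algorithm

To make the listing deterministic, we draw $P$ from a small sample space, using the standard polynomial construction (see [1]).

Let $k=\lceil\log n\rceil$. Identify $V$ with a subset of the smallest field $\mathbb F$ of characteristic 2 that has at least $\max\{n,256\}$ elements. For $p\in\{1/4,1/256\}$, fix a set $J_p\subseteq\mathbb F$ of size $p|\mathbb F|$. Each polynomial $f$ over $\mathbb F$ of degree less than $k$ defines a set
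$$P=\{v\in V: f(v)\in J_p\}.$$
For a uniformly random $f$, the events $v\in P$ have probability $p$ and are $k$-wise independent.

A *trial* consists of a polynomial $f$ and one of two settings: Rule I with $p=1/256$, or Rule II with $p=1/4$. There are $2^{O(\log^2n)}$ trials, and we fix an order on them. Put $\gamma=1.9999797$. A trial *reaches* a solution $A$ if the run of $A$ in that trial has measure at most $n\log\gamma+1$.

For each trial in turn, the algorithm does the following.

1. Traverse the search tree of the peeling procedure depth first, visiting only the nodes of measure at most $n\log\gamma+1$.
2. At a terminal node with output $A$, report $V\setminus A$ if $A$ is a solution, the node is the end of the run of $A$, and no earlier trial reaches $A$.

## 7 The analysis

### 7.1 The number of solutions

Put $M=(1-1/68000)\,n$, and note that $2^{1-1/68000}<\gamma<1.99998$. In this subsection the vertices are hidden independently. We divide the solutions according to their number of chains.

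**Case 1: $\ell(A)>n/130$.** Use Rule I with $p=1/256$. Lemma 5 gives
$$\mathbb E\,\mu_{\rm I}(A,P)\le n-\frac n{256}\Bigl(\frac1{130}-\frac1{255}\Bigr)=n-\frac{125\,n}{8486400}<M.\tag{4}$$

**Case 2: $\ell(A)\le n/130$.** Use Rule II with $p=1/4$. Lemma 8 gives
$$\mathbb E\,\mu_{\rm II}(A,P)\le\Bigl(0.945+\frac{7.08}{130}\Bigr)n<0.9995\,n<M.\tag{5}$$

The branchings of both rules are valid. By Lemma 2, each case contains at most $2^M$ solutions. Hence $G$ has at most $2\gamma^n$ minimal FVSs.

### 7.2 Correctness and running time

We first check that some trial reaches each solution. The proofs of Lemmas 5, 7 and 8 use the distribution of $P$ only through (3) and the identity $\Pr[v\in P]=p$. The event $E(y,j)$ requires certain specified vertices to lie in $P$.

In the small sample space, its probability is unchanged if there are at most $k$ such vertices. Otherwise its probability is at most $p^k\le n^{-2}$. There are at most $n^2$ pairs $(y,j)$, and each event contributes at most 1 to our bound on the measure. So the bounds (4) and (5) increase by at most 1.

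Consequently, for every solution $A$, some trial gives the run of $A$ a measure of at most $M+1\le n\log\gamma+1$. The algorithm reports $V\setminus A$ exactly once, in the first trial that reaches $A$.

Each search tree has depth $O(n)$. By (1), at most $2\gamma^n$ nodes are visited at any one depth. The charge of a branch of Rule II depends only on $|T|$, so the children within the limit can be generated with polynomial delay. All charges are logarithms of rational numbers, so the comparisons can be made exactly.

The test at a terminal node simulates the run of $A$ in each earlier trial, which takes $2^{O(\log^2n)}$ time and polynomial space. The total time is therefore $\gamma^n2^{O(\log^2n)}=O(1.99998^n)$, and the space is polynomial. We have proved our main result.

**Theorem 1.** *Every digraph on $n$ vertices has at most $2\cdot1.99998^n$ minimal feedback vertex sets. They can be listed without repetition by a deterministic algorithm in $O(1.99998^n)$ time and polynomial space.*

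The exponent needs to count only the vertices that may be deleted.

**Corollary 1.** *For every digraph $G$ and every $X\subseteq V(G)$, at most $2\cdot1.99998^{|X|}$ minimal feedback vertex sets of $G$ are contained in $X$.*

*Proof.* If $G-X$ has a cycle, there are none. Otherwise, form a digraph $G'$ on $X$ with an arc from $u$ to $v$ whenever $G$ has a walk of positive length from $u$ to $v$ whose internal vertices lie outside $X$. Loops are allowed. A subset of $X$ is an FVS of $G$ exactly when it is an FVS of $G'$, so Theorem 1 applies. ∎

## 8 Concluding Remarks

The number of minimal feedback vertex sets in a digraph is exponentially smaller than the number of vertex subsets. The proof uses the chains of a solution in two opposite ways. Many chains provide many leaves, which the peeling procedure identifies without branching on them. Few chains make nearly every round a choice of a single successor, and the weights of the chains pay for the remaining rounds.

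We have not determined the exact growth rate. It lies between the value $21^{1/7}>1.5448$ attained by tournaments [4] and $1.99998$, and we have not tried hard to optimize the weights. It would also be interesting to treat directed subset feedback vertex sets, where only the cycles through prescribed terminals must be hit. There the complement of a minimal set need not be acyclic, so Lemma 3 would need a replacement.

## References

1. N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7 (1986), 567–583.
2. F. V. Fomin, S. Gaspers, A. V. Pyatkin, I. Razgon. On the minimum feedback vertex set problem: exact and enumeration algorithms. *Algorithmica* 52 (2008), 293–307.
3. S. Gaspers, E. J. Lee. Exact algorithms via multivariate subroutines. *Proc. ICALP* 2017.
4. S. Gaspers, M. Mnich. Feedback vertex sets in tournaments. *J. Graph Theory* 72 (2013), 72–89.
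5. A. B. Kahn. Topological sorting of large networks. *Commun. ACM* 5 (1962), 558–562.
6. M. Mnich, E. Teutrine. Improved bounds for minimal feedback vertex sets in tournaments. *J. Graph Theory* 88 (2018), 482–506.
7. J. W. Moon. On maximal transitive subtournaments. *Proc. Edinburgh Math. Soc.* 17 (1971), 345–349.
8. R. Paturi, P. Pudlák, F. Zane. Satisfiability coding lemma. *Chicago J. Theoret. Comput. Sci.* (1999).
9. I. Razgon. Computing minimum directed feedback vertex set in $O^*(1.9977^n)$. *Proc. ICTCS* 2007, 70–81.
10. B. Schwikowski, E. Speckenmeyer. On enumerating all minimal solutions of feedback problems. *Discrete Appl. Math.* 117 (2002), 253–265.
11. M. Xiao, H. Nagamochi. An exact algorithm for TSP in degree-3 graphs via circuit procedure and amortization on connectivity structure. arXiv:1212.6831 (2012).
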